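\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\AB}{A\!B}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{\bf The Aharonov-Bohm formula for the wave operators\\
of planar magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Pankrashkin and Richard expressed the Aharonov-Bohm wave operators through the generator of dilations and the scattering operator. We prove that their formula holds, at bounded energies and up to a compact operator, for general magnetic Schr\"odinger operators on $\RR^2$ with non-integer total flux. Nothing is assumed at zero energy. For a solenoid together with a distributed field we also treat high energies. The formula then acquires explicit eikonal factors, and it is valid without them if and only if the distributed field vanishes.
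\end{abstract}

\section{Introduction}

A charged particle in the plane, scattered by a magnetic flux carried by one point, is described by the Aharonov-Bohm (A-B) operators \cite{AB,Ru}. For a flux $2\pi\alpha$ with $\alpha\in(0,1)$ they form a four-parameter family, indexed by the boundary conditions at the singularity \cite{AT,DS}. Building on \cite{R}, Pankrashkin and Richard \cite[Thm.~11]{PR} obtained for the whole family a formula which can be written
\begin{equation}\label{PRformula}
\Omega_-=\varphi^-(A)+\tilde\varphi(A)\big(S-S^{\AB}\big).
\end{equation}
Here $A$ generates the dilations, $S$ is the scattering operator, and $\varphi^-$, $\tilde\varphi$, $S^{\AB}$ are explicit and depend only on $\alpha$. This formula underlies the topological Levinson theorem of \cite{KPR}. Exact expressions have since been found for other operators which are scale invariant away from one point \cite{DR,DGZ}. In the absence of a magnetic field, similar formulae hold modulo compact operators for potentials which are $O(|x|^{-\rho})$ with $\rho>11$ \cite{RTZ,ANRR}. The structure of the wave operators for less singular magnetic fields was raised as a question in \cite{R}. For such fields, or for several solenoids, there are results on existence and completeness \cite{LT,E2,RY,CF}, on high velocities \cite{BW} and on the resolvent at low energy \cite{Ko,CDY}, but we know of no published analogue of \eqref{PRformula}.

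Our purpose is to show that \eqref{PRformula} does not depend on the solvability of the model. We allow any non-integer total flux, any field with an integrable decreasing radial majorant near infinity, and any electric potential which is $o(|x|^{-2})$. Inside a disc the operator is arbitrary, subject only to local compactness. This covers obstacles and any finite number of solenoids with any boundary conditions. Eigenvalues and resonances at zero energy are permitted. We prove that \eqref{PRformula} then holds on every energy interval $[0,E]$ up to a compact remainder, which vanishes for the A-B operators.

The paper is arranged as follows. Section \ref{secset} contains the assumptions and some properties of the vector potential. In Section \ref{secweight} we prove a Hardy inequality for the full operator. It is the only information about the threshold that we need, and it replaces the resolvent expansions used in \cite{RTZ,ANRR}. Section \ref{secdil} introduces the functions of $A$ and an algebra of operators which almost preserve the order of magnitude of the energy.

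Section \ref{secscat} is devoted to scattering theory. The wave operators are first computed far from the origin. A scaling argument then reduces what is left to an ordinary differential equation. The outcome is Theorem \ref{thmlow}, the extension of \eqref{PRformula} just described.

In Section \ref{sechigh} the restriction on the energy is removed when the field is the sum of one solenoid, possibly absent, and an integrable part. Theorem \ref{thmhigh} determines $\Omega_-$ modulo compact operators in terms of $S$ and of the field. Corollary \ref{coriff} shows that the uncorrected formula holds at all energies exactly when the integrable part is zero. The last section discusses the sharpness of the assumptions and what remains open.

Several tools are borrowed. The incoming and outgoing decomposition is due to Enss \cite{E1} and Perry \cite{Pe}, and gauges adapted to the direction of motion appear in \cite{E2,RY}. We also use the black box point of view of \cite{SZ}, weighted estimates in the manner of \cite{LM}, and band-dominated operators as in \cite{RRS}.

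\section{General setting}\label{secset}

Let $\HH=L^2(\RR^2)$, $P=-i\nabla$ and $H_0=P^2$, and let $X$ be the position operator. We write $r=|x|$, $\hat x=x/r$, $\hat P=P/|P|$ and $x^\perp=(-x_2,x_1)$. The norm of $L^2(U)$ is denoted by $\|\cdot\|_U$.

The magnetic field is a finite real measure $B$ on $\RR^2$, of total flux $2\pi\alpha:=B(\RR^2)$. We use the Coulomb gauge and set, for a real function $V$,
\[
\ba(x)=\frac1{2\pi}\int\frac{(x-y)^\perp}{|x-y|^2}\,B(\mathrm{d}y),\qquad \tau=(P+\ba)^2+V .
\]
For $B=2\pi\alpha\delta$ and $V=0$ these objects are denoted by $\ba_\alpha=\alpha x^\perp/r^2$ and $\tau_\alpha$. The following conditions involve a radius $R\ge0$.
\begin{itemize}
\item[(i)] On $\{r>R\}$ the measure $B$ has a density with $|B(x)|\le\beta(r)$, where $\beta$ is non-increasing and $\int_R^\infty\beta(r)r\dd r<\infty$. The function $r^2V$ is bounded on $\{r>R\}$ and tends to $0$ as $r\to\infty$.
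\item[(ii)] $H$ is a self-adjoint operator in $\HH$ which agrees with $\tau$ on $C_c^\infty(\{r>R\})$.
\item[(iii)] $1_{\{r<\rho\}}(H+i)^{-1}$ is compact for every $\rho>0$.
\end{itemize}

\noindent{\bf Assumption I.} Conditions (i)--(iii) hold for some $R\ge1$, and $\alpha\notin\ZZ$.

\medskip\noindent{\bf Assumption II.} Conditions (i) and (ii) hold with $R=0$, so that $B=2\pi\alpha_0\delta+B_1$ with $B_1\in L^1(\RR^2)$. Moreover, either $\alpha_0\notin\ZZ$ and $r^2V\to0$ as $r\to0$, or $\alpha_0=0$, the functions $B_1$ and $V$ are bounded, and $\dom(H)=\dom(H_0)$.

\medskip
When $\alpha_0\notin\ZZ$, every boundary condition at the origin is thus allowed. We shall see that Assumption II implies (iii). Conditions (i) and (ii) are in force throughout.

For $r\ge4R$, $r>0$, put
\[
h(r)=\int\frac{|y|}{(r+|y|)^2}\,|B|(\mathrm{d}y)+\int_{r/4}^\infty\beta(s)\dd s .
\]
This function is non-increasing and integrable on $(4R,\infty)$, and $rh(r)$ is bounded. Identifying $\RR^2$ with $\mathbb C$, let $B^z$ be the image of $B$ under $y\mapsto zy$, and let $\ba^z$ be its vector potential.

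\begin{lemma}\label{lempot}
For $r\ge4R$ and $3/4\le|z|\le4/3$ one has
\[
|\ba(x)|\le C/r,\qquad |\ba^z(x)-\ba(x)|\le C|z-1|^{1/2}h(r).
\]
Furthermore $r|\ba-\ba_\alpha|\to0$ as $r\to\infty$. Under Assumption II, $r|\ba-\ba_{\alpha_0}|\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
The disc $|y-x|\le r/2$ contributes at most $Cr\beta(r/2)$ to $\ba(x)$. The function $r^2\beta(r/2)$ is bounded and tends to $0$ at infinity, and also at zero if $R=0$. Outside this disc the kernel is bounded by $2/r$. The first bound follows, and the two limits follow by dominated convergence.

The kernels of $\ba^z$ and $\ba$ differ by a vector of length
\[
\frac{|z-1|\,|y|}{2\pi\,|x-y|\,|x-zy|}.
\]
If $|y|\notin[r/2,2r]$, the denominator is at least $c(r+|y|)^2$. The remaining annulus contributes at most $C|z-1|\ln(3/|z-1|)\,r\beta(r/2)$, and $r\beta(r/2)\le4h(r)$.
\end{proof}

For $\omega\in\SSS^1$, let $\angle(x,\omega)\in(-\pi,\pi]$ be the oriented angle from $x$ to $\omega$, and let
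\[
\Gamma_\omega=\{x\ne0\mid r\ge16R,\ |\angle(x,\omega)|\le5\pi/6\}.
\]
For $x\in\Gamma_\omega$ and $s\ge0$ one has $|x+s\omega|\ge(r+s)/4$. On $\Gamma_\omega$ we define the bounded function
\begin{equation}\label{defPhi}
\Phi(x,\omega)=\int_0^\infty\ba(x+s\omega)\cdot\omega\dd s=\frac1{2\pi}\int\angle(x-y,\omega)\,B(\mathrm{d}y).
\end{equation}
Stokes' theorem on a half-strip gives
\begin{equation}\label{gradPhi}
\nabla_x\Phi+\ba=-\omega^\perp\int_0^\infty B(x+s\omega)\dd s,\qquad\text{hence}\qquad|\nabla_x\Phi|\le C/r .
\end{equation}
By splitting the last integral in \eqref{defPhi} at $|y|=\sqrt r$ one also obtains
\begin{equation}\label{limPhi}
\Phi(x,\omega)-\alpha\angle(x,\omega)\to0\quad\text{as $r\to\infty$, uniformly for $x\in\Gamma_\omega$.}
\end{equation}

Fix a smooth $\zeta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\zeta_\rho=\zeta(r/\rho)$ and $\An_\rho=\{\rho/2<r<4\rho\}$. Any $u\in\dom(H)$ satisfies $\tau u=Hu$ on $\{r>R\}$ in the sense of distributions. We have $\operatorname{div}\ba=0$ and $r|\ba|+r^2|V|\le C$ for $r\ge4R$. Interior elliptic estimates on discs of radius comparable to $\rho$ therefore give, for $\rho\ge16R$ and $\rho>0$,
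\begin{gather}
\rho^2\|[\tau,\zeta_\rho]u\|\le C\big(\|u\|_{\An_\rho}+\rho^2\|\tau u\|_{\An_\rho}\big),\label{ell1}\\
\begin{split}
\|H_0(1-\zeta_\rho)u\|&\le C\big(\|Hu\|+\rho^{-2}\|u\|\big),\qquad u\in\dom(H),\\
\|H(1-\zeta_\rho)g\|&\le C\big(\|H_0g\|+\rho^{-2}\|g\|\big),\qquad g\in\dom(H_0).
\end{split}\label{ell2}
\end{gather}
In \eqref{ell1} only the finiteness of the right-hand side is required. In particular $\zeta_\rho$ preserves $\dom(H)$, and $H\zeta_\rho u=\zeta_\rho Hu+[\tau,\zeta_\rho]u$.

\section{Weighted estimates}\label{secweight}

This is the section where non-integrality of the flux is used.

\begin{lemma}\label{lemweight}
For $\alpha'\notin\ZZ$ there are $\e_0,C>0$ with the following property. Let $w>0$ be a $C^2$ function of $r$ with $|rw'|+|r^2w''|\le\e_0w$. Let $\rho'\ge16R$ and $\rho>2\rho'>0$, and suppose that $r|\ba-\ba_{\alpha'}|+r^2|V|\le\e_0$ for $\rho'\le r\le2\rho$. If $u$ and $\tau u$ are locally square integrable on $\{r>R\}$, then
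\[
\|wu\|_{\{2\rho'<r<\rho\}}\le C\big(\|wr^2\tau u\|_{\{\rho'/2<r<4\rho\}}+\|wu\|_{\An_{\rho'}}+\|wu\|_{\An_\rho}\big).
\]
\end{lemma}

\begin{proof}
Let $v\in\dom(H_0)$ have compact support in $\RR^2\setminus\{0\}$. The map $v\mapsto rv$ is isometric into $L^2(\mathrm{d}t\dd\theta)$, where $t=\ln r$. It transforms $r^2\tau_{\alpha'}$ into the Fourier multiplier $(\xi+i)^2+(m+\alpha')^2$, with $(\xi,m)\in\RR\times\ZZ$. As $|m+\alpha'|\neq1$, the modulus of this multiplier is at least $c(1+|\xi|+|m|)$. Thus
\[
\|v\|+\|r\nabla v\|\le C\|r^2\tau_{\alpha'}v\|.
\]
Apply this to $wv$, where $v=(\zeta_\rho-\zeta_{\rho'})u$. The terms coming from $[\tau_{\alpha'},w]$ and from $\tau-\tau_{\alpha'}$ are bounded by $C\e_0(\|wv\|+\|r\nabla(wv)\|)$, and they can be absorbed if $\e_0$ is small. Hence $\|wv\|\le C\|wr^2\tau v\|$, and \eqref{ell1} concludes the proof.
\end{proof}

\begin{prop}\label{prophardy}
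There are $s\in(0,1)$ and $C>0$ such that, for $u\in\dom(H)$, the following hold.
\begin{itemize}
\item[i)] Under Assumption I, if $0<k\le1$ and $u\perp\ker H$, then
\[
\|(1+r)^{-s}u\|\le C\big(k^s\|u\|+k^{s-2}\|Hu\|\big).
\]
\item[ii)] Under Assumption II, if $k\ge1$, then
\[
\|r^{-s}u\|\le C\big(k^s\|u\|+k^{s-2}\|Hu\|\big).
\]
\end{itemize}
\end{prop}

\begin{proof}
We take $s$ so small that the weights $r^{-s}$, $(r+\e)^{-s}$ and $r^s(1+\e r)^{-2s}$ are admissible in Lemma \ref{lemweight} for all $\e>0$.

i) By Lemma \ref{lempot} we can fix $\rho'$ such that Lemma \ref{lemweight} applies with $\alpha'=\alpha$ for all $\rho>2\rho'$. The choice $w=r^{-s}$, $\rho=1/k$ gives
\begin{equation}\label{apriori}
\|(1+r)^{-s}u\|\le C\big(k^s\|u\|+k^{s-2}\|Hu\|+\|u\|_{\{r<4\rho'\}}\big).
\end{equation}
The region $r>1/k$ and the case $1/k\le2\rho'$ are covered by the term $k^s\|u\|$.

If the statement is false, there are $k_n\le1$ and $u_n\perp\ker H$ with
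\[
\|(1+r)^{-s}u_n\|=1,\qquad k_n^s\|u_n\|+k_n^{s-2}\|Hu_n\|\to0.
\]
In particular $Hu_n\to0$. By \eqref{ell1}, the sequence $\zeta_\rho u_n$ is bounded in $\dom(H)$ for each large $\rho$. By (iii), a subsequence of $u_n$ converges in $L^2_{loc}$ to a function $\phi$ with $(1+r)^{-s}\phi\in\HH$, and $\phi\ne0$ by \eqref{apriori}. Moreover $\tau\phi=0$ for $r>R$. Since $H$ is closed, \eqref{ell1} gives $\zeta_\rho\phi\in\dom(H)$ and $H\zeta_\rho\phi=[\tau,\zeta_\rho]\phi$.

Now apply Lemma \ref{lemweight} to $\phi$ with $w=r^s(1+\e r)^{-2s}$. The term $\|w\phi\|_{\An_\rho}$ tends to $0$ as $\rho\to\infty$. Letting next $\e\to0$, we find $(1+r)^s\phi\in\HH$. Then $\zeta_\rho\phi\to\phi$ and $H\zeta_\rho\phi\to0$ as $\rho\to\infty$, so that $\phi\in\ker H$. Since $(1+r)^{-s}u_n$ converges weakly to $(1+r)^{-s}\phi$, we get $0=\langle\phi,u_n\rangle\to\|\phi\|^2$, a contradiction.

ii) Let $\alpha_0\notin\ZZ$. It is enough to consider large $k$. Use Lemma \ref{lemweight} with $\alpha'=\alpha_0$, $\rho=1/k$ and $w=(r+\e)^{-s}$. Let first $\rho'\to0$, which removes the term $\|wu\|_{\An_{\rho'}}$, and then $\e\to0$. If $\alpha_0=0$, combine Hardy's inequality $\|r^{-s}u\|\le C\||P|^su\|$ with $\|H_0u\|\le C(\|Hu\|+\|u\|)$.
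\end{proof}

Under Assumption II we obtain $\|\zeta_\e(H+i)^{-1}\|\le C\e^s$. Together with \eqref{ell2} this gives (iii). Hence Assumption II with $\alpha\notin\ZZ$ implies Assumption I. The same argument, applied around each pole, proves (iii) for every self-adjoint realization with finitely many solenoids of non-integer flux and otherwise bounded $B$ and $V$. An obstacle is included by adding, as a direct summand, an operator with compact resolvent inside it.

\section{The dilation group and band operators}\label{secdil}

Let $A=\frac12(X\cdot P+P\cdot X)$, and let $(D_kf)(x)=k^{-1}f(x/k)$ for $k>0$. The operator $k^{-2}D_kHD_k^{-1}$ is of the same type as $H$, with coefficients $k^{-1}\ba(x/k)$ and $k^{-2}V(x/k)$ and with radius $kR$.

Decompose $\HH=\bigoplus_{m\in\ZZ}\HH_m$ according to the angular factor $e^{im\theta}$. A bounded family of functions $f_m$ on $\RR$ defines an operator $f(A)$, equal to $f_m(A)$ on $\HH_m$. For $\alpha\in\RR$ set $\nu_m=|m+\alpha|$, $\delta_m=\frac\pi2(|m|-\nu_m)$ and
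\begin{align*}
\varphi_m^\pm(x)&=e^{\mp i\delta_m}\,
\frac{\Gamma\big(\frac12(|m|+1+ix)\big)}{\Gamma\big(\frac12(|m|+1-ix)\big)}\,
\frac{\Gamma\big(\frac12(\nu_m+1-ix)\big)}{\Gamma\big(\frac12(\nu_m+1+ix)\big)},\\
\vartheta^+_m(x)&=\begin{cases}\big(1+e^{-\pi(x-i\nu_m)}\big)^{-1}&\text{if }\nu_m<1,\\ \big(1+e^{-\pi x}\big)^{-1}&\text{if }\nu_m\ge1,\end{cases}
\end{align*}
together with $\vartheta_m^-=1-\vartheta_m^+$ and $\tilde\varphi_m=\vartheta_m^+\varphi_m^+$. We write $\varphi^\pm_\alpha(A)$ and $\vartheta^\pm_\alpha(A)$ when the flux has to be specified. For $\alpha\in(0,1)$ and $m\in\{0,-1\}$, the reflection formula for $\Gamma$ shows that $\tilde\varphi_m$ is the function of \cite[Thm.~11]{PR}.

Let $H^{\AB}_\alpha$ be the Friedrichs realization of $\tau_\alpha$. We use three known facts.
\begin{itemize}
\item[(F1)] The wave operators of the pair $(H_\alpha^{\AB},H_0)$ are $\varphi^\pm(A)$, and its scattering operator $S^{\AB}$ equals $e^{2i\delta_m}$ on $\HH_m$. See \cite[Prop.~10]{PR}, and \cite[Thm.~4.10]{DR} for arbitrary orders.
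\item[(F2)] If $\nu=\nu_m<1$ and $c\in L^2(0,\infty)$ has compact support in $(0,\infty)$, then
\[
\vartheta^+_m(A)\int_0^\infty J_\nu(\kappa r)c(\kappa)\kappa\dd\kappa=\frac12\int_0^\infty H^{(1)}_\nu(\kappa r)c(\kappa)\kappa\dd\kappa .
\]
This is the identity $T_m=\tilde\varphi_m(A)$ in the proof of \cite[Thm.~11]{PR}. The case $\nu=0$ follows by continuity.
\item[(F3)] $\vartheta^\mp(A)e^{-itH_0}\to0$ strongly as $t\to\pm\infty$ \cite{Pe}. By (F1), the same is true with $H_\alpha^{\AB}$ in place of $H_0$.
\end{itemize}

Let $\Delta_j=1_{[4^j,4^{j+1})}(H_0)$ for $j\in\ZZ$. A bounded operator $T$ is a \emph{band operator} if $\Delta_lT\Delta_j=0$ whenever $|l-j|$ is large enough. The norm closure $\DD$ of the band operators is a $C^*$-algebra. It contains the compact operators and all bounded operators commuting with $H_0$. By summing over diagonals, it also contains every $T$ such that
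\begin{equation}\label{offdiag}
\|\Delta_lT\Delta_j\|\le C2^{-c|l-j|}\quad\text{for some }c>0 .
\end{equation}

\begin{lemma}\label{lemband}
\begin{itemize}
\item[i)] The operators $\varphi^\pm(A)$ and $\vartheta^\pm(A)$ belong to $\DD$.
\item[ii)] If $f$ is bounded and $|\nabla f|\le C/r$, then $f(X)\in\DD$.
\item[iii)] If $T\in\DD$, all $T\Delta_j$ are compact, and $\|T\Delta_j\|\to0$ as $|j|\to\infty$, then $T$ is compact.
\end{itemize}
\end{lemma}

\begin{proof}
i) These functions are Lipschitz uniformly in $m$. For $\varphi_m^\pm$ this holds because $(\Gamma'/\Gamma)'$ is bounded on $\Re z\ge1/2$ and $|\nu_m-|m||\le|\alpha|$. By convolution they are approximated, uniformly in $m$, by functions whose Fourier transforms are supported in a fixed compact set. These define band operators, since $A$ generates the translations of $\ln|P|$.

ii) Let $k=2^j\le\kappa=2^l$ and $\rho=(k\kappa)^{-1/2}$. Bernstein's inequality gives $\|\zeta_\rho\Delta_j\|\le Ck\rho$. Taking one derivative gives $\|\Delta_l(1-\zeta_\rho)f\Delta_j\|\le C\kappa^{-1}(k+\rho^{-1})$. This proves \eqref{offdiag} for $l\ge j$, and the other case follows by taking adjoints.

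iii) Each diagonal $T_d=\sum_j\Delta_{j+d}T\Delta_j$ is compact. The Fej\'er mean $\sum_{|d|<n}(1-|d|/n)T_d$ is an average of unitary conjugates of $T$, so it depends contractively on $T$. It converges in norm to $T$ if $T$ is a band operator, and hence for all $T\in\DD$.
\end{proof}

From now on $\chi$ denotes a function in $C_c^\infty(\RR^2;[0,1])$ such that
\begin{equation}\label{sector}
\operatorname{supp}\chi\subset\{\xi\mid N^{-1}\le|\xi|\le N,\ |\hat\xi-\omega|\le\eta\},
\end{equation}
where $N\ge1$, $\omega\in\SSS^1$ and $0<\eta\le1/8$. The next statement is a form of Perry's estimate.

\begin{lemma}\label{lemperry}
Let $|F|\le1$ and $\operatorname{supp}F\subset\{r\ge M,\ \pm\hat x\cdot\omega\le-1/4\}$. Then the norm of $F(X)\chi(P)\vartheta^\pm(A)$ tends to $0$ as $M\to\infty$, uniformly in $F$. The same holds with $\vartheta^\pm(A)^*$.
\end{lemma}

\begin{proof}
Consider the upper sign. Since $\sup_m|\vartheta^+_m(x)|\to0$ as $x\to-\infty$, we may replace $\vartheta^+(A)$ by $1_{(-L,\infty)}(A)$ with $L$ fixed. In the variable $\xi=\kappa\omega'$, the generalized eigenfunctions of $A$ are $\kappa^{-1-ia}$. In the corresponding representation the kernel of $\chi(P)$ is a multiple of
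\[
\int_0^\infty e^{i(\kappa\,\omega'\cdot x-a\ln\kappa)}\chi(\kappa\omega')\dd\kappa .
\]
Here $\omega'\cdot x\le-r/8$ and $a>-L$. For large $M$, the derivative of the phase is thus at least $c(r+|a|)$ in modulus. Integrations by parts show that the Hilbert-Schmidt norm is $O(1/M)$.
\end{proof}

\section{Scattering theory}\label{secscat}

The wave operators and the scattering operator are
\[
\Omega_\pm=s-\lim_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad S=\Omega_+^*\Omega_- .
\]
The limits exist under (i) and (ii). Indeed, averaging Lemma \ref{lempot} over $|z|=1$ gives $\ba=b(r)x^\perp/r^2+O(h(r))$ with $b$ bounded. If $f\in\HH_m$ and $\hat f\in C_c^\infty(\RR^2\setminus\{0\})$, then for fixed large $\rho$ and large $|t|$
\[
\big\|\big(H(1-\zeta_\rho)-(1-\zeta_\rho)H_0\big)e^{-itH_0}f\big\|\le C\big(h(c|t|)+t^{-2}\big),
\]
and Cook's method applies. So $\Omega_\pm$ are isometries, $S$ commutes with $H_0$, and $\Omega_\pm\Delta_j=\Pi_j\Omega_\pm$, where $\Pi_j=1_{[4^j,4^{j+1})}(H)$. For $J\subset\ZZ$ we write $\Delta_J=\sum_{j\in J}\Delta_j$.

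\begin{lemma}\label{lemomega}
One has $\Omega_-\Delta_J\in\DD$ in each of the following cases:
\begin{itemize}
\item[i)] Assumption I holds and $J=\{j\le j_0\}$ for some $j_0$,
\item[ii)] Assumption II holds and $J=\{j\ge0\}$.
\end{itemize}
In case i), moreover, $\|(1-\Delta_{\{|l|\le L\}})\Pi_j\|\to0$ as $L\to\infty$, for each $j$.
\end{lemma}

\begin{proof}
Let $j\in J$, $l\in\ZZ$, $k=2^j$, $\kappa=2^l$ and $\rho=(k\kappa)^{-1/2}$. Suppose first that $\rho\ge32R$. Proposition \ref{prophardy} and Bernstein's inequality give
\[
\|\zeta_\rho\Pi_j\|\le C(k/\kappa)^{s/2},\qquad\|\Delta_l\zeta_\rho\|\le C(\kappa/k)^{1/2},
\]
while \eqref{ell2} gives
\[
\|\Delta_l(1-\zeta_\rho)\Pi_j\|\le C\min\Big\{\frac{k^2+k\kappa}{\kappa^2},\frac{\kappa^2+k\kappa}{k^2}\Big\}\le C2^{-|l-j|}.
\]
In case ii) we have $R=0$, and \eqref{offdiag} follows for $\Omega_-\Delta_J$.

In case i), put $\zeta^0=\zeta_{16R}$. For $\rho\ge32R$ we have $1-\zeta^0=(1-\zeta^0)\zeta_\rho+(1-\zeta_\rho)$, and therefore
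\begin{equation}\label{offPi}
\|\Delta_l(1-\zeta^0)\Pi_j\|\le C2^{-s|l-j|/2}.
\end{equation}
If $\rho<32R$, then $1/\kappa\le Ck$, and $k/\kappa$ is bounded. By \eqref{ell2} the left-hand side of \eqref{offPi} is at most $C\kappa^{-2}\le Ck/\kappa$, so \eqref{offPi} still holds. Finally, $\zeta^01_{[0,E]}(H)$ is compact by (iii) for every $E$. Both assertions follow.
\end{proof}

We now compute the wave operators far from the origin. Let $\chi$ satisfy \eqref{sector}, and let $k>0$ and $M,\Lambda\ge1$. A \emph{$\pm$-test operator} is an operator $T=F(X)\chi(P/k)$, where $F$ is Lipschitz and
\[
|F|\le1,\qquad|\nabla F|\le\Lambda k/M,\qquad\operatorname{supp}F\subset\{r\ge M/k,\ \pm\hat x\cdot\omega\ge-1/2\}.
\]
Suppose that $M/k>16R$ and that $G$ satisfies $|G|\le1$ and $|\nabla G|\le C/r$ on $\Gamma_{\pm\omega}$. Then $GT$ is again a $\pm$-test operator, with a larger $\Lambda$. By \eqref{gradPhi}, this applies to $G=e^{i\Phi(\cdot,\pm\omega)}$ and to its conjugate.

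\begin{lemma}\label{lemfar}
There are $C_0,C$, depending only on $N$ and $H$, and $C'$, depending also on $\eta,\chi,\Lambda$, such that every $\pm$-test operator with $M/k\ge C_0R$ satisfies
\[
\big\|\big(\Omega_\pm-e^{i\Phi(X,\pm\omega)}\big)T\big\|+\big\|\big(\Omega_\pm^*-e^{-i\Phi(X,\pm\omega)}\big)T\big\|\le C\eta+C'/M .
\]
\end{lemma}

\begin{proof}
The second estimate follows from the first one, applied to $e^{-i\Phi}T$, and from $\Omega_\pm^*\Omega_\pm=1$. The constants below depend on $H$ only through $|B|(\RR^2)$, $\int_R^\infty\beta r\dd r$ and $\sup_{r>R}r^2|V|$. These quantities are dilation invariant, so we may take $k=1$. We treat the upper sign. The lower one is obtained by reversing $t$ and $\omega$.

a) Choose $\tilde\chi\in C_c^\infty(\RR^2;[0,1])$, equal to $1$ on $\operatorname{supp}\chi$ and supported in the set \eqref{sector} with $2N,2\eta$ in place of $N,\eta$. Commuting $\tilde\chi(P)$ with $F$ gives
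\begin{equation}\label{commut}
\|T-\tilde\chi(P)T\|\le C'/M .
\end{equation}
For a unit vector $g$ and $t\ge0$, put $u(t)=e^{-itH_0}\tilde\chi(P)Tg$.

If $y\in\operatorname{supp}F$ and $\xi\in\operatorname{supp}\tilde\chi$, then $|\angle(y+2t\xi,\omega)|\le2\pi/3$ and $|y+2t\xi|\ge2c(|y|+t)$, where $c\in(0,1)$ depends on $N$. Set
\[
G_t=\{r\ge c(M+t),\ |\angle(x,\omega)|\le3\pi/4\}.
\]
For $x\notin G_t$ it follows that $|x-y-2t\xi|\ge c'(r+|y|+t)$. Integrating by parts in the kernel of $e^{-itH_0}\tilde\chi(P)$, we get
\begin{equation}\label{nonstat}
\|u(t)\|_{\RR^2\setminus G_t}+\|\nabla u(t)\|_{\RR^2\setminus G_t}\le C'(M+t)^{-2}.
\end{equation}

b) Let $B^\sharp$ be the average of $B^z$ against a smooth probability density supported in $|z-1|\le\eta^2$. Denote by $\ba^\sharp$ and $\Phi^\sharp$ the associated potential and phase, and put $\ba^\flat=\ba-\ba^\sharp$. For $r>4R$ the field $B^\sharp$ is smooth, with
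\[
|B^\sharp|\le C\beta(r/2),\qquad|\nabla B^\sharp|\le C'\beta(r/2)/r .
\]
By Lemma \ref{lempot} and \eqref{gradPhi}, the vector field $\tilde\ba=\nabla\Phi^\sharp+\ba^\sharp$ is parallel to $\omega^\perp$, and on $\Gamma_\omega$
\[
|\ba^\flat|\le C\eta h(r),\quad|\Phi^\sharp-\Phi|\le C\eta,\quad|\tilde\ba|\le Ch(r/2),\quad|\operatorname{div}\tilde\ba|\le C'r^{-2}.
\]
Since $\operatorname{div}\ba^\flat=0$, one has on $\Gamma_\omega$
\[
e^{-i\Phi^\sharp}\tau e^{i\Phi^\sharp}-H_0=2(\tilde\ba+\ba^\flat)\cdot P+W,\qquad
W=|\tilde\ba+\ba^\flat|^2-i\operatorname{div}\tilde\ba+V,
\]
and $|W|\le C'r^{-2}$.

c) Take $C_0=32/c$. Let $\gamma$ be the product of $1-\zeta_{cM/2}$ and a smooth angular cutoff, chosen so that $\gamma=1$ on $G_0$ and $\operatorname{supp}\gamma\subset\Gamma_\omega$. Then $v(t)=\gamma e^{i\Phi^\sharp}u(t)$ belongs to $\dom(H)$. The frequency localization gives $\|Pu(t)\|\le C$ and $\|\omega^\perp\cdot Pu(t)\|\le C\eta$. Using b) on $G_t$ and \eqref{nonstat} outside $G_t$, we obtain
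\[
\|(H-i\partial_t)v(t)\|\le C\eta\,h\big(c(M+t)/2\big)+C'(M+t)^{-2}.
\]
After integration, $\|e^{itH}v(t)-v(0)\|\le C\eta+C'/M$ for all $t\ge0$.

As $t\to\infty$, the function $u(t)$ concentrates at infinity in the sector $|\hat x-\omega|\le3\eta$. There $\gamma=1$ and, by \eqref{limPhi}, $\limsup|\Phi^\sharp|\le C\eta$. Hence
\[
\|\Omega_+u(0)-v(0)\|\le C\eta+C'/M .
\]
It remains to use \eqref{commut}, the bound on $\Phi^\sharp-\Phi$, and the equality $\gamma F=F$.
\end{proof}

We write $T_1\simeq T_2$ if $\limsup_{M\to\infty}\|T_1-T_2\|\le C\eta$. Here $C$ may depend only on $N$ and $H$, and the limit must be uniform in $F$, for fixed $\Lambda$, and in the values of $k$ under consideration. The following criterion will serve at both ends of the spectrum.

\begin{prop}\label{propcrit}
Let $J\subset\ZZ$ be a half-line and $\alpha'\in\RR$. Let $Z_\pm=E_\pm\varphi^\pm_{\alpha'}(A)\sigma_\pm$, where $E_\pm\in\DD$ and $\sigma_\pm$ are unitary functions of $\hat P$. Suppose that, with $k=2^j$ and $j\in J$,
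\begin{itemize}
\item[(1)] $\Omega_-\Delta_J\in\DD$,
\item[(2)] $\Omega_\pm Z_\pm^*T\simeq T$ for the $\pm$-test operators $T$,
\item[(3)] as $|j|\to\infty$, one has $D_kE_\pm^*D_k^{-1}\to1$ strongly and $k^{-2}D_kHD_k^{-1}\phi\to\tau_{\alpha'}\phi$ for all $\phi\in C_c^\infty(\RR^2\setminus\{0\})$.
\end{itemize}
Define
\begin{align*}
K&=\Omega_--\vartheta_{\alpha'}^-(A)Z_--\vartheta_{\alpha'}^+(A)Z_+S,\\
Q&=\textstyle\sum_\pm(1-\Omega_\pm Z_\pm^*)\,\vartheta^\pm_{\alpha'}(A)^* .
\end{align*}
Then $K\Delta_J$ is compact, and $Q\Delta_l$ is compact for every $l\in\ZZ$.
\end{prop}

\begin{proof}
We omit the index $\alpha'$. Since $\Omega_-^*\Omega_-=1$ and $\Omega_-^*\Omega_+=S^*$, one has $K^*=\Omega_-^*Q$. Let $k_n=2^{j_n}$ with $j_n\in J$. A subscript $n$ on an operator will mean conjugation by $D_{k_n}$, as in $K_n=D_{k_n}KD_{k_n}^{-1}$. This conjugation fixes the functions of $A$ and of $\hat P$, and it sends $\Delta_{j_n}$ to $\Delta_0$.

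a) We claim that $Q_n\Delta_lg_n\to0$ whenever $l$ is fixed and $g_n\to0$ weakly. As $\vartheta^\pm(A)\in\DD$, it suffices to show that
\[
(1-\Omega_\pm Z_\pm^*)_n\,\chi_0(|P|)\,g_n'\to0,\qquad g_n'=\vartheta^\pm(A)^*g_n,
\]
for every $\chi_0\in C_c^\infty((0,\infty);[0,1])$ and every weakly null sequence with $\|g_n\|\le1$. Write $\chi_0(|\xi|)=\sum_i\chi_i(\xi)$, with $O(1/\eta)$ functions satisfying \eqref{sector} for directions $\omega_i$, and with supports of bounded overlap. For each $i$ write $1=\zeta_M+F_i+F_i'$. Here $F_i$ and $F_i'$ are products of $1-\zeta_M$ with smooth angular cutoffs, supported in $\{\pm\hat x\cdot\omega_i\ge-1/2\}$ and $\{\pm\hat x\cdot\omega_i\le-1/4\}$ respectively.

The terms $\zeta_M\chi_i(P)g_n'$ tend to $0$ by compactness. The terms $F_i'\chi_i(P)g_n'$ are $o(1)$ as $M\to\infty$, uniformly in $n$, by Lemma \ref{lemperry}. By (2) and the Cauchy-Schwarz inequality, the remaining terms contribute at most
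\[
\big(C\eta+o(1)\big)\sum_i\|1_{\operatorname{supp}\chi_i}(P)g_n'\|\le C\eta^{1/2}+o(1).
\]
Letting $n\to\infty$, then $M\to\infty$, then $\eta\to0$ proves the claim. For constant $k_n$ it gives the compactness of $Q\Delta_l$.

b) If $f_n=\Delta_0f_n$ is bounded, then $K_nf_n$ has a norm convergent subsequence. To see this, suppose that $g_n=K_nf_n-g$ tends weakly to $0$. Then $\|g_n\|^2=\langle g_n,K_nf_n\rangle+o(1)$. By (1) and Lemma \ref{lemband}, $K\Delta_J\in\DD$, and so
\[
\sup_n\|(1-\Delta_{\{|l|\le L\}})K_n\Delta_0\|\to0\quad\text{as }L\to\infty .
\]
For fixed $L$, part a) gives $K_n^*\Delta_{\{|l|\le L\}}g_n\to0$. Hence $g_n\to0$.

In particular each $K\Delta_j$ with $j\in J$ is compact. By Lemma \ref{lemband} iii), it remains to prove that $K_nf_n\to0$ along a subsequence when $|j_n|\to\infty$.

c) Let $\mu_n$ be the spectral measure of $H_0$ for the vector $f_n$. We pass to a subsequence along which $\mu_n$ converges weakly to a measure $\mu$ on $[1,4]$, and along which the following weak limits exist for all $\psi\in C([1,4])$:
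\begin{gather*}
\widehat\Omega\psi=\lim(\Omega_-)_n\psi(H_0)f_n,\\
g_-=\lim\varphi^-(A)\sigma_-f_n,\qquad g_+=\lim\varphi^+(A)\sigma_+S_nf_n .
\end{gather*}
By (3) and (F1), the sequence $K_n\psi(H_0)f_n$ converges weakly to
\begin{equation}\label{Khat}
\widehat K\psi:=\widehat\Omega\psi-\textstyle\sum_\pm\vartheta^\pm(A)\,\psi(H^{\AB})g_\pm .
\end{equation}
By b), the convergence holds in norm. Since $\|\psi(H_0)f_n\|\to\|\psi\|_{L^2(\mu)}$, the map $\widehat K$ extends to a bounded operator from $L^2(\mu)$ to $\HH$.

This operator is compact. Indeed, let $\psi_i$ be continuous and bounded in $L^2(\mu)$. Choose $n_i\to\infty$ such that $\psi_i(H_0)f_{n_i}$ is bounded and $\|\widehat K\psi_i-K_{n_i}\psi_i(H_0)f_{n_i}\|\le1/i$, and apply b).

Finally, the relation $H\Omega_-=\Omega_-H_0$ and (3) give
\begin{equation}\label{intertw}
\tau_{\alpha'}\widehat\Omega\psi=\widehat\Omega(\lambda\psi)\quad\text{in the sense of distributions on }\RR^2\setminus\{0\},
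\end{equation}
where $\lambda$ is the variable in $[1,4]$. We show that every angular component of $\widehat K$ vanishes. Then $K_nf_n\to\widehat K1=0$, as required.

d) Let $\nu=\nu_m<1$. Both $J_\nu$ and $H^{(1)}_\nu$ solve Bessel's equation. By (F2), the $m$-th component of the sum in \eqref{Khat} therefore satisfies \eqref{intertw} as well. The function $y_\psi(r)=r^{1/2}(\widehat K\psi)_m(r)$ thus obeys
\[
y_\psi''=(\nu^2-\tfrac14)r^{-2}y_\psi-y_{\lambda\psi}.
\]
By iteration, $\psi\mapsto y_\psi$ is bounded from $L^2(\mu)$ into $C^p(I)$ for all $p$ and all compact intervals $I\subset(0,\infty)$. So $y_\psi(r)=\langle Y(r),\psi\rangle$ for a smooth function $Y$ with values in $L^2(\mu)$, and
\[
Y''=\big((\nu^2-\tfrac14)r^{-2}-\lambda\big)Y .
\]
As $\widehat K$ is compact, the norms of $y_\psi$ and $y_\psi''$ in $L^2(r,r+1)$ tend to $0$ as $r\to\infty$, uniformly for $\|\psi\|\le1$. Hence
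\[
\mathcal E(r):=\|Y'(r)\|^2+\|\lambda^{1/2}Y(r)\|^2\to0 .
\]
But $\lambda\ge1$ implies $|\mathcal E'|\le r^{-2}\mathcal E$. Gronwall's lemma gives $\mathcal E=0$, so the $m$-th component of $\widehat K$ is zero.

e) Let $\nu_m\ge1$, and project all vectors onto $\HH_m$. In this channel $\tau_{\alpha'}$ is essentially self-adjoint on functions supported away from the origin. By \eqref{intertw}, $\widehat\Omega\psi=\psi(H^{\AB})v$ for $\psi=e^{-it\lambda}$, where $v=\widehat\Omega1$. Therefore
\[
\widehat Ke^{-it\lambda}=\textstyle\sum_\pm\vartheta^\pm(A)\,e^{-itH^{\AB}}(v-g_\pm).
\]
The right-hand side tends weakly to $0$ as $t\to\pm\infty$. The left-hand side stays in a compact set, so it tends to $0$ in norm. By (F3), its norm converges to $\|v-g_\pm\|$ as $t\to\pm\infty$. Hence $g_+=g_-=v$ and $\widehat Ke^{-it\lambda}=0$ for all $t$. These exponentials span a dense subspace of $L^2(\mu)$, which ends the proof.
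\end{proof}

We can now state the extension of \cite[Thm.~11]{PR}. Since $\varphi^-(A)=\varphi^+(A)S^{\AB}$, the right-hand side of \eqref{PRformula} is
\[
\WW:=\varphi^-(A)+\tilde\varphi(A)\big(S-S^{\AB}\big)=\vartheta^-(A)\varphi^-(A)+\vartheta^+(A)\varphi^+(A)S ,
\]
where all functions are those of the total flux $\alpha$.

\begin{theorem}\label{thmlow}
Under Assumption I, the ranges of $\Omega_\pm$ are equal to the continuous subspace of $H$. In particular $S$ is unitary and $H$ has no singular continuous spectrum. Moreover
\[
\Omega_-=\varphi^-(A)+\tilde\varphi(A)\big(S-S^{\AB}\big)+K,
\]
where $K\,1_{[0,E]}(H_0)$ is compact for every $E>0$. If $H$ is a self-adjoint extension of $\tau_\alpha$ on $C_c^\infty(\RR^2\setminus\{0\})$, then $K=0$.
\end{theorem}

\begin{proof}
a) We apply Proposition \ref{propcrit} with $J=\{j\le j_0\}$, $\alpha'=\alpha$ and $E_\pm=\sigma_\pm=1$. Condition (1) is Lemma \ref{lemomega}, and (3) follows from Lemma \ref{lempot}. For (2), use Lemma \ref{lemfar} first for $H_\alpha^{\AB}$ and then for $H$:
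\[
\Omega_\pm\varphi^\pm(A)^*T\simeq\Omega_\pm e^{-i\alpha\angle(X,\pm\omega)}T\simeq e^{i\Phi(X,\pm\omega)-i\alpha\angle(X,\pm\omega)}T\simeq T .
\]
The last step is \eqref{limPhi}, because $M/k\to\infty$ uniformly for $k\le2^{j_0}$. Since $j_0$ is arbitrary, the assertion on compactness follows.

b) If $H$ extends $\tau_\alpha$, then $k^{-2}D_kHD_k^{-1}\phi=\tau_\alpha\phi$ for all $k$ and all $\phi\in C_c^\infty(\RR^2\setminus\{0\})$. Parts c)--e) of the previous proof then apply to constant sequences $k_n$ and $f_n$. They give $K\Delta_j=0$ for all $j$.

c) The essential spectrum of $H$ lies in $[0,\infty)$. Indeed, by (iii) and \eqref{ell1}, a singular Weyl sequence remains one after multiplication by $1-\zeta_\rho$. On such functions the form of $H$ is bounded below by $-\sup_{r>\rho}|V|$, which tends to $0$ as $\rho\to\infty$.

For completeness of $\Omega_+$ it is thus enough to consider $u=\Pi_ju$ in the continuous subspace, with $\Omega_+^*u=0$, and to prove that $u=0$. By Wiener's theorem there are $t_n\to+\infty$ such that $u_n=e^{-it_nH}u$ tends weakly to $0$. Proposition \ref{propcrit} and Lemma \ref{lemomega} show that $Q\Pi_j$ is compact, so that $Qu_n\to0$. As $\Omega_+^*u_n=0$, we obtain
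\[
\|u\|^2=\langle u_n,Qu_n\rangle+\big\langle\varphi^-(A)\vartheta^-(A)e^{-it_nH_0}\Omega_-^*u,\,u_n\big\rangle ,
\]
which tends to $0$ by (F3). The argument for $\Omega_-$ is the same, with $t_n\to-\infty$.
\end{proof}

\section{High energies}\label{sechigh}

Assumption II is in force in this section. A fast particle sees the flux $\alpha_0$ at the origin, while the field $B_1$ changes only its phase. Let
\[
\Phi_1(x,\omega)=\frac1{2\pi}\int\angle(x-y,\omega)B_1(y)\dd y ,
\]
so that $\Phi=\alpha_0\angle+\Phi_1$. Fix a smooth real function $\varrho$ on $[-1,1]$, equal to $1$ on $[-1/2,1]$ and to $0$ on $[-1,-3/4]$. We set
\begin{align*}
e_\pm(x,\omega)&=\exp\Big(i\varrho(\pm\hat x\cdot\omega)\big[\Phi_1(x,\pm\omega)-\Phi_1(0,\pm\omega)\big]\Big),\\
\sigma_\pm&=\exp\big(i\Phi_1(0,\pm\hat P)\big),
\end{align*}
and we define $E_\pm$ through its adjoint:
\[
[E_\pm^*f](x)=\frac1{2\pi}\int e^{ix\cdot\xi}\;\overline{e_\pm(x,\hat\xi)}\,\hat f(\xi)\dd\xi .
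\]
If $B_1=0$, then $E_\pm=\sigma_\pm=1$.

\begin{lemma}\label{lemE}
The operators $E_\pm$ belong to $\DD$, and $D_kE_\pm^*D_k^{-1}\to1$ strongly as $k\to\infty$. For every arc $I\subset\SSS^1$ and every $\omega\in I$,
\begin{equation}\label{arc}
\big\|\big(E_\pm^*-\overline{e_\pm(X,\omega)}\big)1_I(\hat P)\big\|+\big\|\big(\sigma_\pm^*-e^{-i\Phi_1(0,\pm\omega)}\big)1_I(\hat P)\big\|\le C|I| .
\end{equation}
\end{lemma}

\begin{proof}
When $\omega$ turns, $\angle(x-y,\omega)$ varies at unit speed, except for a jump of size $2\pi$ when the ray $x+\RR_+\omega$ passes through $y$. For $x=0$ or $x\in\Gamma_\omega$ we therefore have
\[
|\partial_\omega\Phi_1(x,\omega)|\le\|B_1\|_{L^1}+\int_0^\infty\beta(s/4)\,s\dd s .
\]
So $e_\pm$ is Lipschitz in $\omega$, uniformly in $x$, and the bound on $\sigma_\pm^*$ follows. Write $e_\pm(x,\hat\xi)-e_\pm(x,\omega)$ as the integral of $\partial_\omega e_\pm$ along $I$. The first operator in \eqref{arc} then becomes an integral over $\omega'\in I$ of operators $\pm\overline{\partial_\omega e_\pm(X,\omega')}\,1_{I'}(\hat P)$, where $I'$ is a subarc depending on $\omega'$. This proves \eqref{arc}, and with it the boundedness of $E_\pm$.

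Divide $\SSS^1$ into $n$ equal arcs $I_i$ and choose $\omega_i\in I_i$. By \eqref{arc} and the Cauchy-Schwarz inequality,
\[
\Big\|E_\pm^*-\sum_i\overline{e_\pm(X,\omega_i)}\,1_{I_i}(\hat P)\Big\|\le Cn^{-1/2}.
\]
By \eqref{gradPhi} one has $|\nabla_xe_\pm|\le C/r$, so $E_\pm\in\DD$ by Lemma \ref{lemband}. By dominated convergence $e_\pm(x,\omega_i)\to1$ as $x\to0$, which gives the strong limit.
\end{proof}

\begin{theorem}\label{thmhigh}
Under Assumption II, let
\[
\WW_\infty=\vartheta^-_{\alpha_0}(A)\,E_-\,\varphi^-_{\alpha_0}(A)\,\sigma_-+\vartheta^+_{\alpha_0}(A)\,E_+\,\varphi^+_{\alpha_0}(A)\,\sigma_+\,S .
\]
Then $(\Omega_--\WW_\infty)1_{[1,\infty)}(H_0)$ is compact. If moreover $\alpha\notin\ZZ$, then
\begin{equation}\label{full}
\Omega_-=\WW\,1_{[0,1)}(H_0)+\WW_\infty1_{[1,\infty)}(H_0)+\text{a compact operator}.
\end{equation}
\end{theorem}

\begin{proof}
We use Proposition \ref{propcrit} with $J=\{j\ge0\}$ and $\alpha'=\alpha_0$. Conditions (1) and (3) follow from Lemmas \ref{lemomega}, \ref{lempot} and \ref{lemE}.

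Let $T$ be a $\pm$-test operator. By \eqref{commut} and \eqref{arc}, one has $E_\pm^*T\simeq\overline{e_\pm(X,\omega)}\,T$, and this is again a test operator. Next apply Lemma \ref{lemfar} to $H^{\AB}_{\alpha_0}$, and then \eqref{commut} and \eqref{arc} to $\sigma_\pm^*$. Since $\varrho(\pm\hat x\cdot\omega)=1$ on $\operatorname{supp}F$, we obtain
\[
Z_\pm^*T\simeq e^{-i\Phi_1(0,\pm\omega)}\,e^{-i\alpha_0\angle(X,\pm\omega)}\,\overline{e_\pm(X,\omega)}\,T=e^{-i\Phi(X,\pm\omega)}T .
\]
Lemma \ref{lemfar} for $H$ now gives (2). This proves the first assertion, and \eqref{full} follows by combining it with Theorem \ref{thmlow}.
\end{proof}

\begin{cor}\label{coriff}
Under Assumption II with $\alpha\notin\ZZ$, the operator
\[
K=\Omega_--\varphi^-(A)-\tilde\varphi(A)\big(S-S^{\AB}\big)
\]
is compact if and only if $B_1=0$.
\end{cor}

\begin{proof}
If $B_1=0$, then $\WW_\infty=\WW$ and \eqref{full} applies.

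Conversely, suppose that $K$ is compact. Fix $\omega$ and $f\in C_c^\infty(\{x\neq0\mid\hat x\cdot\omega<-1/4\})$, and put $f_k=e^{ik\omega\cdot x}f$. Choose a smooth $F$, compactly supported in the same cone and equal to $1$ on $\operatorname{supp}f$. Choose $\chi$ equal to $1$ near $\omega$, with $\eta$ arbitrarily small. Then $T=F(X)\chi(P/k)$ is a test operator for the lower sign, with $M$ proportional to $k$. Both $Tf_k-f_k$ and $T^*f_k-f_k$ tend to $0$ as $k\to\infty$.

Lemma \ref{lemperry} gives $\vartheta^+(A)^*f_k\to0$. Lemma \ref{lemfar}, for $H$ and for $H_\alpha^{\AB}$, then gives
\[
K^*f_k-\big(e^{-i\Phi(X,-\omega)}-e^{-i\alpha\angle(X,-\omega)}\big)f_k\to0 .
\]
Since $f_k\to0$ weakly, the two exponentials agree on the cone. Differentiating in the direction $\omega$, we find $\omega\cdot(\ba-\ba_\alpha)(x)=0$ whenever $\hat x\cdot\omega<-1/4$. For each $x\neq0$ this holds for an open set of directions. Thus $\ba=\ba_\alpha$ and $B_1=0$.
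\end{proof}

\section{Final remarks}

The condition $V=o(r^{-2})$ in Theorem \ref{thmlow} cannot be weakened to $V=O(r^{-2})$. Let $H$ be the Friedrichs realization of $\tau_\alpha+cr^{-2}$, with $c>0$. Its wave operators are given by (F1), with $\nu_m$ replaced by $(\nu_m^2+c)^{1/2}$. So $K$ is a function of $A$ in each channel. By Stirling's formula, this function has modulus $c/(2|x|)+O(x^{-2})$ as $x\to-\infty$. Thus $K$ is non-zero and commutes with dilations, and $K1_{[0,E]}(H_0)$ is not compact for any $E$. As for the field, the integrability of $\beta(r)r$ is exactly what makes the flux finite for all fields bounded by $\beta$.

The restriction $\alpha\notin\ZZ$ cannot be dropped either. Already for $B=0$, a $p$-resonance produces an additional non-compact term at low energy \cite{ANRR}.

Under Assumption I alone, the proof of Corollary \ref{coriff} still applies to functions $f$ supported far from the origin. It shows that compactness of $K$ forces $\ba=\ba_\alpha$ for large $r$. By analyticity this fails when $B$ is a finite sum of two or more solenoids, so the energy cutoff in Theorem \ref{thmlow} is necessary in that case. We have not determined the high energy correction for several solenoids.

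Finally, $\Omega_-$ is an isometry onto the continuous subspace of $H$. The explicit operator in \eqref{full} is therefore semi-Fredholm, and its index is minus the number of eigenvalues of $H$, counted with multiplicity. Expressing this index as a winding number, as in \cite{KPR}, would require information on the continuity of the scattering matrix, which is not established here.

\end{document}
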